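\documentclass[12pt,notitlepage]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Main Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The number of images in multiplane point-mass lensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a gravitational lens with $K$ planes and $g_k$ point masses in the $k$th plane. For one plane, the maximal number of images of a point source is linear in the number of masses. It has been asked whether, for several planes, there is a bound that is linear in each $g_k$. We prove that no such bound exists for any $K\ge 3$. In particular, three planes carrying $g$, $1$ and $g$ masses can produce at least $g(g-1)(g-2)/3$ non-degenerate images, whatever the distances between the planes. The proof is analytic, and needs no computer assistance.
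\end{abstract}

\setlength{\parindent}{0cm}
\setlength{\parskip}{1.5ex}

\section{Introduction}\label{sec:introduction}

A single point mass between an observer and a point source of light produces, in general, two images of the source. For $g\ge 2$ masses in a common plane, Witt \cite{Witt} bounded the number of images by $g^2+1$. Mao, Petters and Witt \cite{MPW} found lenses with $3g+1$ images, and conjectured that the maximum grows linearly with $g$. Rhie \cite{Rhie} constructed lenses with $5g-5$ images, and in 2006 Khavinson and Neumann \cite{KN} proved that this is the maximum.

Much less is known when the masses are spread over $K$ planes, with $g_k$ masses in the $k$th plane. Using Morse theory, Petters \cite{Petters95} showed that a generic lens has at least $\prod_k(g_k+1)$ images. For one mass per plane he obtained the upper bound $2^{2K-1}-2$, see \cite{Petters97}. Finding the maximum in general is an open problem, see \cite{Petters10} and the discussion in \cite{ACLPR}.

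In 2021, Perry \cite{Perry} proved that a generic lens has at most $E_K^2+O_K^2$ images. Here $E_K$ and $O_K$ are the sums of the coefficients of even and odd degree, respectively, in the polynomial $\prod_k(1+g_kZ)$. This bound is quadratic in each $g_k$, just as Witt's bound is quadratic in $g$.

In the opposite direction, Keeton, Lundberg and Perry \cite{KLP} stacked Rhie's lenses and obtained $\prod_k(5g_k-5)$ images when all $g_k\ge 2$. To our knowledge, this is the best previous general lower bound for the maximum. It has the same order of growth as the minimal number of images. Together with the result for one plane, this leads to the question of whether Perry's bound can be replaced by one that is linear in each $g_k$, see \cite{Perry,KLP}.

In this paper, we show that the answer is no for every $K\ge 3$. For three planes with $3\le g_1\le g_3$, and any $g_2\ge1$, we construct lenses with at least
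\[
2\left\lfloor \frac{g_3}{g_1}\right\rfloor\binom{g_1}{3}\ \ge\ \frac{g_1^2g_3}{27}
\]
images. For $K$ planes, we exceed the product $g_1\cdots g_K$ by a factor of order $g^{\lfloor K/3\rfloor}$, using at most $g$ masses per plane. The distances between the planes can be prescribed arbitrarily, and all masses can be taken equal.

Our approach has a parallel in celestial mechanics. Figueras, Tucker and Zgliczy\'nski \cite{FTZ} count the relative equilibria of the restricted four-body problem as critical points of a potential, by means of real analysis. Where the masses approach a degenerate limit, they reparametrize the masses and rescale the equations, so that the limit becomes a regular problem. They then count solutions through non-degeneracy and a scalar Lyapunov--Schmidt bifurcation function. We apply similar steps to the time delay of a lens, in order to create solutions rather than to exclude them.

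Several other ingredients have earlier sources. Rescaling followed by a stability argument is also the method of \cite{KLP}, and of the counterexample to Maxwell's conjecture by Arathoon, Ball and Kvalheim \cite{ABK}. Wilmshurst \cite{Wilmshurst} obtained many zeros of harmonic polynomials by intersecting rays on which monomials are real. Letting different monomials dominate at different scales is the principle behind Viro's patchworking \cite{Viro}.

\section{Formulating the problem}\label{sec:formulating}

We identify each lens plane with $\C$, and number the planes $1,\dots,K$, starting from the observer. The $k$th plane carries masses $m_{k\ell}>0$ at distinct points $p_{k\ell}$, where $\ell=1,\dots,g_k$ and $g_k\ge1$. A broken light path is given by its angular positions $x=(x_1,\dots,x_K)$ in the planes. We place the source at $x_{K+1}=0$. Up to constants, the arrival time of the path is
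\begin{equation}\label{eq:time_delay}
T(x)=\sum_{k=1}^K\frac{\tau_k}{2}|x_k-x_{k+1}|^2-\sum_{k=1}^K\sum_{\ell=1}^{g_k}m_{k\ell}\log|x_k-p_{k\ell}|,
\end{equation}
see \cite{BN,PLW}. The constants $\tau_k>0$ depend only on the distances. For example, in Euclidean space with the planes and the source at distances $D_1<\dots<D_{K+1}$, we have $\tau_k^{-1}=D_k^{-1}-D_{k+1}^{-1}$. By Fermat's principle, the \textit{images} of the source are the critical points of $T$.

Let $N(g_1,\dots,g_K)$ denote the supremum, over all such lenses, of the number of non-degenerate critical points of $T$. Since $g_k\ge1$, any bound of degree at most one in each $g_k$ is dominated by a multiple of $g_1\cdots g_K$. The question from the introduction therefore reads as follows.

\begin{problem}\label{pro:main}
Given $K$, is there a constant $C_K$ such that $N(g_1,\dots,g_K)\le C_K\,g_1\cdots g_K$ for all $g_1,\dots,g_K\ge1$?
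\end{problem}

A counterexample has to overcome three difficulties:
\begin{enumerate}
\item The potential is singular at the masses, and their positions give little direct control over the critical points.
\item If the logarithmic terms simply dominate, the planes decouple, and the count is a product of degrees.
\item The images that we construct live on very different scales, so no single limit shows all of them.
\end{enumerate}
We treat these in Sections~\ref{sec:masses}, \ref{sec:rescaled} and \ref{subsec:proof_cubic}, respectively.

\subsection{The lens equation}

Set $\tau_0=0$, and define a real $K\times K$ matrix $A$ by
\[
(Az)_k=\tau_{k-1}(z_k-z_{k-1})+\tau_k(z_k-z_{k+1})\qquad(z\in\C^K,\ z_{K+1}=0).
\]
We have $\sum_k\bar z_k(Az)_k=\sum_k\tau_k|z_k-z_{k+1}|^2$, so $A$ is invertible. Writing gradients as complex numbers, the equation $\nabla T=0$ becomes
\begin{equation}\label{eq:lens}
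(Ax)_k=\alpha_k(x_k):=\sum_{\ell=1}^{g_k}\frac{m_{k\ell}}{\bar x_k-\bar p_{k\ell}}\qquad(k=1,\dots,K).
\end{equation}
Summing these equations gives the familiar recursive form of the multiplane lens equation,
\[
x_{k+1}=x_1-\sum_{j=1}^k\big(\tau_j^{-1}+\dots+\tau_k^{-1}\big)\alpha_j(x_j).
\]
In particular, a solution is determined by $x_1$. Different critical points of $T$ are thus seen in different directions.

\subsection{Non-degenerate solutions}

Every system in this paper is regarded as a real system with as many equations as unknowns. A solution is \textit{non-degenerate} if the real Jacobian matrix is invertible there. This property is preserved by invertible affine changes of the unknowns and invertible linear changes of the equations. We will make repeated use of the following standard fact.

\begin{lemma}\label{lem:persistence}
Let $w_0\in\R^n$ be a non-degenerate zero of a $C^1$ map $\Phi_0$. Assume that $\Phi_\eps\to\Phi_0$ in the $C^1$ norm on a neighbourhood of $w_0$, as $\eps\to0$. Then, for small $\eps$, the map $\Phi_\eps$ has a non-degenerate zero $w_\eps$, and $w_\eps\to w_0$.
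\end{lemma}

\begin{proof}
Put $C=D\Phi_0(w_0)^{-1}$. Choose a closed ball around $w_0$, of radius $r$, on which the convergence holds and $\|I-C\,D\Phi_0\|\le 1/4$. For small $\eps$ we have $\|I-C\,D\Phi_\eps\|\le1/2$ on the ball, and $|C\Phi_\eps(w_0)|\le r/2$. Hence $w\mapsto w-C\Phi_\eps(w)$ is a contraction of the ball into itself. Its fixed point $w_\eps$ is a non-degenerate zero of $\Phi_\eps$, and $|w_\eps-w_0|\le2|C\Phi_\eps(w_0)|$.
\end{proof}

Any finite collection of non-degenerate solutions thus persists, and its members remain distinct. One consequence is that $N$ does not change if we only allow generic lenses.

\section{Reparametrizing the masses}\label{sec:masses}

We replace the positions of the masses by coefficients of polynomials. Given complex polynomials $P_1,\dots,P_K$, we call the system
\begin{equation}\label{eq:polynomial_lens}
(Az)_k=\overline{P_k(z_k)}\qquad(k=1,\dots,K)
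\end{equation}
a \textit{polynomial lens}. It has no singularities and no sign conditions. It arises as a limit of (\ref{eq:lens}) when the masses become large and move far away. Throughout, we write
\[
d_k=\max\{g_k-1,\,1\}.
\]

\begin{lemma}\label{lem:masses}
Let $\mu_1,\dots,\mu_K>0$. Assume that $\deg P_k\le d_k$ for all $k$, and that (\ref{eq:polynomial_lens}) has at least $M$ non-degenerate solutions. Then there are distinct points $p_{k1},\dots,p_{kg_k}$ in each plane such that (\ref{eq:lens}), with $m_{k\ell}=\mu_k$, has at least $M$ non-degenerate solutions.
\end{lemma}

\begin{proof}
For small $\eps>0$, we will choose distinct points $q_{k1},\dots,q_{kg_k}$ and a constant $b_k$, all depending on $\eps$, such that
\begin{equation}\label{eq:approximation}
R_k(z):=\frac{\mu_k}{\eps}\sum_{\ell=1}^{g_k}\frac1{z-q_{k\ell}}\quad\text{satisfies}\quad R_k-b_k\to P_k
\end{equation}
uniformly on compact subsets of $\C$, as $\eps\to0$. Fix $k$, and write $m=\mu_k/\eps$.

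First assume that $\deg P_k\le g_k-1$. Let $f$ be the primitive of $P_k$ with $f(0)=0$. The polynomial $1+f/m$ has at most $g_k$ roots. They are simple for large $m$, since $f$ has only finitely many critical values. Summing over these roots $q$, we find
\[
m\sum_q\frac1{z-q}=\frac{P_k(z)}{1+f(z)/m}\longrightarrow P_k(z),
\]
and we take $b_k=0$. If fewer than $g_k$ points have been used, we put the remaining ones at new, distinct points of modulus at least $\eps^{-2}$. On compact sets, they contribute $O(\eps)$ to $R_k$.

In the only remaining case, $g_k=1$ and $P_k(z)=\beta_0+\beta_1z$ with $\beta_1\ne0$. Choose $q=q_{k1}$ with $q^2=-m/\beta_1$. Then $q\to\infty$, and
\[
\frac{m}{z-q}=-\frac mq+\frac{\beta_1z}{1-z/q},
\]
so (\ref{eq:approximation}) holds with $b_k=-m/q-\beta_0$.

On each compact set, $R_k$ is holomorphic for small $\eps$, so the derivatives converge too. By Lemma~\ref{lem:persistence}, the system
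\begin{equation}\label{eq:shifted}
(Az)_k+\bar b_k=\overline{R_k(z_k)}\qquad(k=1,\dots,K)
\end{equation}
has at least $M$ non-degenerate solutions for small $\eps$. Fix such an $\eps$, put $c=A^{-1}\bar b$, and set
\[
x_k=\sqrt\eps\,(z_k+c_k),\qquad p_{k\ell}=\sqrt\eps\,(q_{k\ell}+c_k).
\]
After multiplication by $\sqrt\eps$, the system (\ref{eq:shifted}) is exactly (\ref{eq:lens}) with $m_{k\ell}=\mu_k$.
\end{proof}

Both approximations are classical. The first is approximation by logarithmic derivatives of polynomials, compare \cite{Korevaar}. The second expresses that a distant mass acts as a constant deflection plus an external shear, compare \cite{CR}.

\section{Rescaled coordinates}\label{sec:rescaled}

We now choose the shear in one plane so that a whole line of that plane is mapped to a point. At the same time, we make the two neighbouring planes very strong.

Call a set $J\subset\{2,\dots,K-1\}$ \textit{admissible} if any two of its elements differ by at least $3$. The triples $\{j-1,j,j+1\}$, $j\in J$, are then disjoint. Let $I$ be the set of indices in $\{1,\dots,K\}$ that belong to none of them.

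Let $\lambda>0$ be a large parameter. For each $j\in J$ we take two polynomials $F$ and $G$, which may depend on $j$, and set
\begin{equation}\label{eq:triple}
\begin{aligned}
P_{j-1}(z)&=-\lambda\tau_{j-1}F(\tau_{j-1}z),\\
P_j(z)&=(\tau_{j-1}+\tau_j)z,\\
P_{j+1}(z)&=-\lambda\tau_jG(-\tau_jz).
\end{aligned}
\end{equation}
For $k\in I$, we set $P_k(z)=\lambda(z^{d_k}-1)$. In each triple, we introduce new unknowns $u,v\in\C$ and $s,t\in\R$ by
\begin{equation}\label{eq:coordinates}
u=\tau_{j-1}z_{j-1},\qquad z_j=\lambda t+is,\qquad v=-\tau_jz_{j+1}.
\end{equation}
Only the real part of $z_j$ is stretched. Equation $j$ of (\ref{eq:polynomial_lens}) becomes
\begin{equation}\label{eq:middle}
u-v=2i(\tau_{j-1}+\tau_j)s,
\end{equation}
which contains neither $t$ nor $\lambda$. Dividing equations $j-1$ and $j+1$ by $\lambda\tau_{j-1}$ and $\lambda\tau_j$, respectively, we obtain
\begin{align}
\overline{F(u)}-t&=-\frac1\lambda\Big(z_{j-1}-is+\frac{\tau_{j-2}}{\tau_{j-1}}(z_{j-1}-z_{j-2})\Big),\label{eq:left}\\
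\overline{G(v)}-t&=-\frac1\lambda\Big(z_{j+1}-is+\frac{\tau_{j+1}}{\tau_j}(z_{j+1}-z_{j+2})\Big).\label{eq:right}
\end{align}
For $k\in I$, equation $k$ reads
\begin{equation}\label{eq:others}
\bar z_k^{\,d_k}-1=\frac1\lambda(Az)_k.
\end{equation}
Since $J$ is admissible, we have $j\pm2\notin J$ for $j\in J$. We also have $k,k\pm1\notin J$ for $k\in I$. Hence no stretched variable occurs on the right-hand sides of (\ref{eq:left})--(\ref{eq:others}). Each of these right-hand sides is $1/\lambda$ times a real-linear function of the new unknowns that does not depend on $\lambda$.

The equations therefore extend regularly to $1/\lambda=0$, where they decouple. Equation (\ref{eq:others}) then has $d_k$ non-degenerate solutions. The imaginary part of (\ref{eq:middle}) determines $s$. What remains of each triple is the \textit{reduced system}
\begin{equation}\label{eq:reduced}
F(u)=t,\qquad G(v)=t,\qquad \re u=\re v\qquad\quad(u,v\in\C,\ t\in\R).
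\end{equation}

Let $M(d,e)$ be the largest number of non-degenerate solutions of (\ref{eq:reduced}) when $\deg F\le d$ and $\deg G\le e$. Clearly $M(d,e)=M(e,d)$, and $M$ is non-decreasing in each argument. Eliminating $t$ and $\re v$ leaves three real polynomial equations in three unknowns. By B\'ezout's theorem, $M(d,e)$ is finite, and
\begin{equation}\label{eq:bezout}
M(d,d)\le d^3.
\end{equation}

\begin{lemma}\label{lem:reduction}
For any $\tau_1,\dots,\tau_K>0$ and any admissible $J$, there is a polynomial lens with $\deg P_k\le d_k$ for all $k$, and with at least
\[
\prod_{j\in J}M(d_{j-1},d_{j+1})\prod_{k\in I}d_k
\]
non-degenerate solutions.
\end{lemma}

\begin{proof}
For each $j\in J$, choose $F$ and $G$ attaining $M(d_{j-1},d_{j+1})$. At $1/\lambda=0$, the system (\ref{eq:middle})--(\ref{eq:others}) is a product of independent systems, so it has at least the stated number of non-degenerate solutions. By Lemma~\ref{lem:persistence}, these persist for large $\lambda$. For finite $\lambda$, the system is equivalent to (\ref{eq:polynomial_lens}) by invertible linear changes of the unknowns and equations. Finally, $\deg P_j=1\le d_j$ for $j\in J$, and the other degree bounds hold by construction.
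\end{proof}

\section{General strategy and key results}\label{sec:strategy}

For $j\in J$, write $h_j=\min\{g_{j-1},g_{j+1}\}$ and $H_j=\max\{g_{j-1},g_{j+1}\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K\ge3$, and let $\tau_k>0$, $\mu_k>0$ and $g_k\ge1$ be given for $k=1,\dots,K$. Let $J$ be admissible, with $h_j\ge3$ for all $j\in J$. Then one can place $g_k$ point masses of size $\mu_k$ in the $k$th plane, for each $k$, so that the source has at least
\begin{equation}\label{eq:main}
\prod_{j\in J}2\left\lfloor\frac{H_j}{h_j}\right\rfloor\binom{h_j}{3}\ \prod_{k\in I}d_k\ \ \ge\ \ 3^{-K}\,g_1\cdots g_K\prod_{j\in J}\frac{h_j}{g_j}
\end{equation}
non-degenerate images.
\end{theorem}

\begin{corollary}\label{cor:main}
The answer to Main Problem~\ref{pro:main} is negative for every $K\ge3$. More precisely, let $g\ge3$.
\begin{itemize}
\item[(a)] For every $g_2\ge1$, we have $N(g,g_2,g)\ge g(g-1)(g-2)/3$.
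\item[(b)] Put $q=\lfloor K/3\rfloor$. Let $g_k=1$ for $k=2,5,\dots,3q-1$, and $g_k=g$ otherwise. Then $N(g_1,\dots,g_K)\ge3^{-K}g^q\,g_1\cdots g_K$.
\end{itemize}
\end{corollary}

This follows by taking $J=\{2\}$ and $J=\{2,5,\dots,3q-1\}$, respectively. For comparison, the lenses of \cite{KLP} give $N(g,2,g)\ge125(g-1)^2$. Part (a) improves on this for all $g\ge377$, by a factor that tends to infinity.

By Lemmas~\ref{lem:masses} and \ref{lem:reduction}, it remains to find many solutions of the reduced system. We do this in three steps. We begin with an exact count for monomials. From now on, $\omega=e^{i\pi/4}$.

\begin{theorem}\label{thm:monomials}
Let $n\ge1$ and $\{a,b\}=\{n,n+1\}$. For $F(u)=\omega u^a$ and $G(v)=\omega v^b$, the system (\ref{eq:reduced}) has exactly $n(n+1)$ solutions with $t\ne0$. All of them are non-degenerate.
\end{theorem}

Next, we show that a single pair of polynomials can reproduce all of these systems, for $n=1,\dots,d-1$, each on its own scale.

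\begin{theorem}\label{thm:cubic}
For all $d\ge2$, we have $M(d,d)\ge(d^3-d)/3$.
\end{theorem}

In view of (\ref{eq:bezout}), this is the correct order of growth for the reduced system. The last step deals with planes that carry different numbers of masses.

\begin{theorem}\label{thm:copies}
For all integers $d,r\ge1$, we have $M\big(d,\,r(d+1)-1\big)\ge r\,M(d,d)$.
\end{theorem}

These results imply Theorem~\ref{thm:main}. Indeed, let $j\in J$, and take $d=h_j-1$ and $r=\lfloor H_j/h_j\rfloor$. Then $r(d+1)-1\le H_j-1$, and Theorems~\ref{thm:cubic} and \ref{thm:copies} give
\[
M(d_{j-1},d_{j+1})=M(h_j-1,H_j-1)\ge r\,\frac{h_j(h_j-1)(h_j-2)}{3}=2r\binom{h_j}3.
\]
Lemmas~\ref{lem:reduction} and \ref{lem:masses} now produce a lens with at least as many images as the left-hand side of (\ref{eq:main}). To check the inequality in (\ref{eq:main}), note that $r\ge H_j/(2h_j)$, $h_j-1\ge2h_j/3$ and $h_j-2\ge h_j/3$. Thus
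\[
2r\binom{h_j}3\ge\frac{h_j^2H_j}{27}=\frac{g_{j-1}\,h_j\,g_{j+1}}{3^3}.
\]
We also have $d_k\ge g_k/3$ for $k\in I$, and $K=3|J|+|I|$. Multiplying these estimates gives (\ref{eq:main}).

\section{Lyapunov--Schmidt reduction}\label{sec:LS}

Consider a point $(u_0,v_0,t_0)$ with $t_0$ real, $F(u_0)=G(v_0)=t_0$, and $F'(u_0)G'(v_0)\ne0$. Near this point, the first two equations of (\ref{eq:reduced}) define analytic functions $u(t)$ and $v(t)$. The third equation then says that the \textit{bifurcation function}
\[
B(t)=\re u(t)-\re v(t)
\]
vanishes.

\begin{lemma}\label{lem:LS}
The point $(u_0,v_0,t_0)$ is a non-degenerate solution of (\ref{eq:reduced}) if and only if $B(t_0)=0$ and $B'(t_0)\ne0$.
\end{lemma}

\begin{proof}
The point is a solution exactly when $B(t_0)=0$. A vector $(\dot u,\dot v,\dot t)\in\C^2\times\R$ lies in the kernel of the Jacobian matrix exactly when
\[
\dot u=\frac{\dot t}{F'(u_0)}=u'(t_0)\,\dot t,\qquad \dot v=\frac{\dot t}{G'(v_0)}=v'(t_0)\,\dot t,\qquad \re\dot u=\re\dot v.
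\]
Given the first two conditions, the third is $B'(t_0)\,\dot t=0$. So the kernel is trivial if and only if $B'(t_0)\ne0$.
\end{proof}

\section{Counting the solutions}\label{sec:counting}

\subsection{Proof of Theorem~\ref{thm:monomials}}

The system is symmetric under exchanging $(u,F)$ and $(v,G)$, so we may assume that $a$ is even. For $c\in\{a,b\}$, let
\[
\Theta_c=\{\zeta\in\C\colon \omega\zeta^c=\pm1\},
\]
and call $\omega\zeta^c$ the \textit{label} of $\zeta$. The set $\Theta_c$ consists of $2c$ equally spaced points on the unit circle, with alternating labels. It is invariant under $\zeta\mapsto-\zeta$. It does not contain $\pm i$, because $\omega(\pm i)^c$ is never real. Hence each of the half-planes $\re\zeta>0$ and $\re\zeta<0$ contains exactly $c$ consecutive points of $\Theta_c$. Since $a$ is even, each half-plane contains exactly $a/2$ points of $\Theta_a$ with either label.

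The solutions of $F(u)=G(v)=t$ with real $t\ne0$ form the disjoint branches
\[
u(t)=|t|^{1/a}\zeta,\qquad v(t)=|t|^{1/b}\xi.
\]
Here $\zeta\in\Theta_a$ and $\xi\in\Theta_b$ have the same label, and $t$ runs over the half-line whose sign is that label. On such a branch, $F'(u)G'(v)\ne0$ and
\[
B(t)=|t|^{1/a}\re\zeta-|t|^{1/b}\re\xi .
\]
Since $a\ne b$, this function has exactly one zero if $\re\zeta$ and $\re\xi$ have the same sign, and none otherwise. For each of the $2b$ choices of $\xi$, exactly $a/2$ choices of $\zeta$ have the right label and lie in the right half-plane. This gives $ab=n(n+1)$ solutions.

At a zero of $B$, we have
\[
tB'(t)=\frac{\re u}{a}-\frac{\re v}{b}=\Big(\frac1a-\frac1b\Big)\re u\ne0 .
\]
By Lemma~\ref{lem:LS}, every solution is non-degenerate.\qed

\subsection{Proof of Theorem~\ref{thm:cubic}}\label{subsec:proof_cubic}

For small $\delta>0$, define
\begin{equation}\label{eq:FG}
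F(u)=\omega\sum_{\substack{1\le\nu\le d\\ \nu\text{ odd}}}\delta^{\nu(\nu-1)/2}u^\nu,\qquad
G(v)=\omega\sum_{\substack{1\le\nu\le d\\ \nu\text{ even}}}\delta^{\nu(\nu-1)/2}v^\nu .
\end{equation}
Fix $n\in\{1,\dots,d-1\}$, and rescale the unknowns by
\[
u=\delta^{-n}U,\qquad v=\delta^{-n}V,\qquad t=\delta^{-n(n+1)/2}S.
\]
We multiply the first two equations of (\ref{eq:reduced}) by $\delta^{n(n+1)/2}$, and the third by $\delta^n$. The term of degree $\nu$ then carries $\delta$ to the power
\[
\frac{\nu(\nu-1)}2-n\nu+\frac{n(n+1)}2=\frac{(\nu-n)(\nu-n-1)}2 .
\]
This exponent vanishes for $\nu=n$ and $\nu=n+1$, and is a positive integer for all other $\nu$. One of $n,n+1$ is odd; call it $a$, and call the other one $b$. As $\delta\to0$, the rescaled system converges, coefficient by coefficient, to
\[
\omega U^a=S,\qquad \omega V^b=S,\qquad \re U=\re V.
\]
By Theorem~\ref{thm:monomials} and Lemma~\ref{lem:persistence}, for all small $\delta$ the system (\ref{eq:reduced}) has $n(n+1)$ distinct non-degenerate solutions for which $\delta^nu$ tends to a non-zero limit.

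There are only finitely many values of $n$, so one small $\delta$ works for all of them. Solutions that belong to different $n$ have $|u|$ of different orders in $\delta$, and are therefore distinct when $\delta$ is small. Hence
\[
M(d,d)\ge\sum_{n=1}^{d-1}n(n+1)=\frac{d^3-d}{3}.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:copies}}

The condition $\re u=\re v$ is unaffected by imaginary translations of $v$. We use this to repeat the same set of solutions at the $r$ points $v=i,2i,\dots,ri$.

Fix $F$ and $G$, of degree at most $d$, that attain $M(d,d)$. For $0<\eta<1$, put $F_\eta(u)=F(u/\eta)$. By Hermite interpolation, there is a unique polynomial $G_\eta$ of degree at most $r(d+1)-1$ whose Taylor polynomial of order $d$ at $v=\ell i$ is
\[
G\big((v-\ell i)/\eta\big),\qquad \ell=1,\dots,r.
\]
The interpolation data are $O(\eta^{-d})$. The nodes do not depend on $\eta$, and the interpolant depends linearly on the data. So all Taylor coefficients of $G_\eta$ at the nodes are $O(\eta^{-d})$. In the expansion of $G_\eta(\ell i+\eta V)$ in powers of $V$, the terms of degree at most $d$ add up to $G(V)$, and each remaining coefficient is $O(\eta^{-d}\eta^{d+1})=O(\eta)$.

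Now fix $\ell$, and substitute $u=\eta U$ and $v=\ell i+\eta V$ in the reduced system for $F_\eta$ and $G_\eta$. After dividing the third equation by $\eta$, we obtain
\[
F(U)=t,\qquad G(V)+O(\eta)=t,\qquad \re U=\re V,
\]
where $O(\eta)$ stands for a polynomial of bounded degree with coefficients of that size. By Lemma~\ref{lem:persistence}, for small $\eta$ there are at least $M(d,d)$ non-degenerate solutions with $v=\ell i+O(\eta)$. These sets of solutions are disjoint for different $\ell$, which gives $r\,M(d,d)$ solutions in total.\qed

This completes the proof of Theorem~\ref{thm:main}. Note that the small parameters are chosen one after the other: first $\delta$, then $\eta$, then $1/\lambda$, and finally $\eps$. At each stage, only finitely many non-degenerate solutions have to be preserved, so no uniform estimates are needed.

\section{Conclusions and future work}

We have shown that, for three or more planes, the number of images of a point-mass lens has no upper bound that is linear in each $g_k$. The mechanism is that a single mass, placed between two planes with $g_{j-1}$ and $g_{j+1}$ masses, can multiply the count as if it were $\min\{g_{j-1},g_{j+1}\}$ masses. By Lemma~\ref{lem:persistence}, the effect survives small changes of the masses, their positions, the distances and the source. We make no claim about how large these changes may be.

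The exact maximum remains unknown. In the simplest case covered here, Corollary~\ref{cor:main} and Perry's bound give
\[
\frac{g(g-1)(g-2)}3\ \le\ N(g,1,g)\ \le\ 2(g+1)^4 .
\]
By (\ref{eq:bezout}), a lower bound of higher order than $g^3$ would require a different limit from the one in Section~\ref{sec:rescaled}.

Our construction needs a sparsely populated plane between two rich ones. It therefore does not decide whether $N(g_1,g_2)=O(g_1g_2)$ for two planes, or whether $N(g,\dots,g)=O(g^K)$ when all planes carry the same number of masses. Nor does it decide whether the growth is linear in one $g_k$ when all the others are held fixed.

\end{document}
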